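\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\mathcal P}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{Col}

\title{Embedding games and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

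\begin{document}
\maketitle

\begin{quote}\footnotesize
\textsc{Abstract.} We study the game in which player I plays elements of a transitive set $M$, player II answers with elements of a transitive set $N$, and II has to keep the resulting map elementary. With $\omega$ rounds this game describes the virtual large cardinals, which are compatible with $V=L$. We show that one further round turns virtual embeddings into actual ones. In particular, a cardinal is measurable, strong, supercompact or extendible if and only if II wins the corresponding games with $\omega+1$ rounds, and the same goes for $n$-huge cardinals, the axiom I3 and Vop\v enka's principle. Thus the jump from remarkable to measurable cardinals that Nielsen and Welch found in the filter games occurs throughout the hierarchy, and as an equivalence in ZFC. We also show that the non-strategic versions of the first four notions lie between the $(\omega{+}1)$-Ramsey and the $\omega_1$-Ramsey cardinals, and that virtual large cardinals become actual if the forcing is required to be proper, but not if it is only required to preserve stationary subsets of $\omega_1$.
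\end{quote}

\section{Introduction}

From the measurable cardinals upwards, a large cardinal axiom typically says that one transitive set embeds elementarily into another. Its \emph{virtual} version \cite{GS} keeps both sets in $V$ but only asks for the embedding in a forcing extension. This lowers the consistency strength below $0^\sharp$, and it also erases distinctions: virtual strongness and virtual supercompactness both coincide with Schindler's remarkability \cite{Sch,GS,DGN}. By \cite{BGS}, a virtual embedding amounts to a winning strategy in a game of length $\omega$.

Nielsen and Welch \cite{NW} discovered a sharp threshold in the filter games of Holy and Schlicht \cite{HS}. A winning strategy for player II at length $\omega$ is equiconsistent with a remarkable cardinal, while one at length $\omega+1$ is equiconsistent with a measurable cardinal. The measurable is found in an inner model, and the cardinal at which the game is played need not be measurable itself \cite{FMZ}. Foreman, Magidor and Zeman \cite{FMZ} asked for such games for larger cardinals, using filters on $\p_\kappa(\lambda)$ or extenders. Benhamou and Gitman \cite{BG} developed the $\p_\kappa(\lambda)$-games. At countable lengths these yield generic forms of supercompactness, and under suitable cardinal arithmetic they characterise $\lambda$-supercompactness at length $\lambda^+$. Since no inner model theory is available for supercompact cardinals, the method of \cite{NW} does not tell us whether countable games can reach that far.

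We show that they can, provided that the target of the embedding is fixed before the game starts. Section 3 contains the main result, Theorem \ref{exact}: \emph{if $\lambda$ is an uncountable strong limit cardinal of cofinality $\omega$ and $N$ is any transitive set, then $H_\lambda$ embeds elementarily into $N$ if and only if player II wins the embedding game from $H_\lambda$ to $N$ with $\omega+1$ rounds.} A single run of this game sees only countably many points. Nevertheless we prove that, on sets of any size, a winning strategy eventually does nothing but apply one fixed embedding. This gives characterisations of the measurable, strong, supercompact, extendible and $n$-huge cardinals, of I3 and of Vop\v enka's principle. The two standard definitions of remarkability, which are equivalent at length $\omega$, come apart in the extra round into strongness and supercompactness.

In Section 4 we ask only that player I has no winning strategy, and find that the strength then stays among the Ramsey-like cardinals. Section 5 locates the corresponding threshold for forcing. Section 6 contains open problems, and the last section summarises the results in a diagram.

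Our main tool goes back to Solovay \cite{Sol}, who recovered $j[\lambda]$ from its supremum and the image of a partition of $\lambda$ into stationary sets. The same idea underlies Woodin's proof of the Kunen inconsistency \cite[\S23]{Kan} and its extensions to forcing in \cite{HKP}. See \cite{Gol} for related uniqueness theorems, and \cite{MSV} for stationary sets in Ehrenfeucht--Fra\"iss\'e games. The new step is to run the argument on a strategy, where there is no embedding to start from. Theorem \ref{proper}, on proper forcing, stays closer to Solovay's lemma and should be regarded as a variant of it.

\section{Setting the scene}

We work in ZFC and regard transitive sets as $\in$-structures. A partial map $\pi$ from a structure $M$ to a structure $N$ is \textbf{elementary} if $M\models\varphi[\vec a]\Leftrightarrow N\models\varphi[\pi(\vec a)]$ for all formulas $\varphi$ and all tuples $\vec a$ from its domain.

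\begin{definition}
Let $M$ and $N$ be structures in a common language, $p$ a partial map from $M$ to $N$, and $\gamma$ an ordinal. The \textbf{embedding game} $\E_\gamma(M,N,p)$ has $\gamma$ rounds:
\[
\begin{array}{cccccccc}
\text{I}&a_0&&a_1&&\cdots&a_\xi&\\
\text{II}&&b_0&&b_1&\cdots&&b_\xi
\end{array}\qquad(\xi<\gamma).
\]
Here $a_\xi\in M$ and $b_\xi\in N$. Player II wins the run iff $p\cup\{(a_\xi,b_\xi)\mid\xi<\gamma\}$ is an elementary map. For ordinals $\kappa<\kappa'$ we write $\E_\gamma(M,N,\kappa,\kappa')$ for the game with $p=\id\restr\kappa\cup\{(\kappa,\kappa')\}$.
\end{definition}

We say that a player \textbf{wins} a game if they have a winning strategy in it. If there is an elementary embedding $j:M\to N$ extending $p$, then II wins at every length by applying $j$. The game with $\omega$ rounds is closed, hence determined, and it has the following known description.

\begin{proposition}[Bagaria--Gitman--Schindler \cite{BGS}]\label{virtual}
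Player II wins $\E_\omega(M,N,p)$ iff some forcing extension contains an elementary embedding $j:M\to N$ extending $p$.
\end{proposition}

\begin{proof}
Given a winning strategy, run it against a $\col(\omega,M)$-generic enumeration of $M$. Given a name for $j$, let II choose decreasing conditions deciding $j(a_0),j(a_1),\dots$ and play the decided values.
\end{proof}

\begin{definition}\label{rounds}
Let $\gamma\geq\omega$. An uncountable cardinal $\kappa$ is
\begin{enumerate}
\item \textbf{measurable in $\gamma$ rounds} if for every regular $\theta>\kappa$ there are $\kappa'>\kappa$ and a transitive $N$ such that II wins $\E_\gamma(H_\theta,N,\kappa,\kappa')$;
\item \textbf{strong in $\gamma$ rounds} if for every cardinal $\lambda>\kappa$ there are a regular $\theta>\lambda$, some $\kappa'>\lambda$ and a transitive $N\supseteq H_\lambda$ such that II wins $\E_\gamma(H_\theta,N,\kappa,\kappa')$;
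\item \textbf{supercompact in $\gamma$ rounds} if (ii) holds with ${}^\lambda N\subseteq N$ in place of $N\supseteq H_\lambda$;
\item \textbf{extendible in $\gamma$ rounds} if for every $\alpha>\kappa$ there are $\beta>\kappa'>\alpha$ such that II wins $\E_\gamma(V_\alpha,V_\beta,\kappa,\kappa')$.
\end{enumerate}
The \textbf{non-strategic} versions are obtained by replacing ``II wins'' by ``I does not win''.
\end{definition}

By Proposition \ref{virtual}, for $\gamma=\omega$ clause (i) is the virtual measurability of \cite{NW}, clauses (ii) and (iii) are the two definitions of remarkability recalled there, and clause (iv) is virtual extendibility. Each of them implies that $\kappa$ is inaccessible \cite{GS,DGN}.

We now introduce the sets on which a winning strategy will turn out to be rigid.

\begin{definition}
Let $M$ be transitive and $D\subseteq M$. A \textbf{code for $D$ in $M$} is a function $s\in M$ whose domain is a regular uncountable cardinal $\lambda$ with ${}^\omega\lambda\subseteq M$, such that
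\[
\{\eta<\lambda\mid\cof\eta=\omega\ \land\ s(\eta)=a\}
\]
is stationary in $\lambda$ for every $a\in D$.
\end{definition}

By Solovay's splitting theorem, every infinite $D\in H_\theta$ with $|D|^+<\theta$ has a code in $H_\theta$. If $\alpha$ is a $\beth$-fixed point then $V_\alpha=H_\alpha$, so every element of $V_\alpha$ has a code in $V_\alpha$. We also use the standard fact that if $S\subseteq\lambda$ is a stationary set of ordinals of cofinality $\omega$, and $\chi$ is large and regular, then any element of $H_\chi$ belongs to a countable $X\prec H_\chi$ with $\sup(X\cap\lambda)\in S$.

\begin{lemma}\label{sup}
Let $\pi$ be an elementary map between transitive sets. Suppose that its domain contains a function $s$, a set $a$, a sequence of ordinals $f=\bra{\alpha_n\mid n<\omega}$ and every $\alpha_n$. If $s(\sup_n\alpha_n)=a$ then $\pi(s)(\sup_n\pi(\alpha_n))=\pi(a)$.
\end{lemma}

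\begin{proof}
The statement ``$x$ is a function with domain $\omega$'' is $\Delta_0$, and so is ``$x(n)=y$'' for each fixed $n$. Hence $\pi(f)=\bra{\pi(\alpha_n)\mid n<\omega}$. Now apply $\pi$ to the $\Delta_0$ statement that $s$ is a function with $s(\bigcup\ran f)=a$.
\end{proof}

\section{The strategic case}

\subsection*{Rigidity of winning strategies}

Given a strategy $\sigma$ for player II, a \textbf{position} is a \emph{finite} partial run in which II has followed $\sigma$ and I is to move. If $\sigma$ is winning in $\E_{\omega+1}(M,N,p)$, then $p$ together with the moves of any position is an elementary map.

\begin{theorem}\label{rigid}
Let $M$ and $N$ be transitive, let $D\subseteq M$ have a code in $M$, and let $\sigma$ be a winning strategy for II in $\E_{\omega+1}(M,N,p)$. Then every position has an extension $q$ for which there is a function $j:D\to N$ with the following property: in every position extending $q$, every $a\in D$ that has been played was answered by $j(a)$. Moreover, $p\cup j$ is an elementary map from $M$ to $N$.
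\end{theorem}

\begin{proof}
Let $s$ be a code for $D$, with domain $\lambda$. Extend the given position by letting I play $s$, and call the answer $t$. From now on we only consider extensions of this position.

Ordinals are answered by ordinals. So for a position $r$ we can set
\[
\delta(r):=\sup\{\beta+1\mid\beta\text{ is the answer to an ordinal below $\lambda$ in some position extending }r\}.
\]
This value can only decrease when $r$ is extended. Choose $q$ such that $\delta:=\delta(q)$ is least possible. Then $\delta(r)=\delta$ for every $r\supseteq q$, which gives us the following.
\begin{itemize}
\item[$(1)$] In positions extending $q$, all answers to ordinals below $\lambda$ are below $\delta$.
\item[$(2)$] For every $r\supseteq q$ and every $\beta<\delta$ there is a position $r'\supseteq r$ in which some ordinal below $\lambda$ has an answer $\geq\beta$.
\end{itemize}

\begin{claim}
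Let $a\in D$, and let $r_0,r_1\supseteq q$ be positions in which $a$ was answered by $b_0$ and $b_1$, respectively. Then $b_0=b_1$.
\end{claim}

\begin{proof}[Proof of claim]
Since $s$ is a code, there is a countable $X\prec H_\chi$ containing $M,N,\sigma,\lambda,\delta,r_0,r_1$ such that
\[
s(\sup(X\cap\lambda))=a.
\]
Set $\zeta:=\sup(X\cap\delta)$. It suffices to show that $b_i=t(\zeta)$ for both $i<2$.

Fix $i$. We build a strictly increasing $\omega$-sequence of positions, each an element of $X$, starting with $r_i$. At even steps, I plays the next element of $X\cap\lambda$ in some fixed enumeration. At odd steps we take the next $\beta\in X\cap\delta$ and pass to a position as in $(2)$, which can be found in $X$ by elementarity. The union of these positions fills the first $\omega$ rounds of a run according to $\sigma$, and all its moves lie in $X$.

The ordinals below $\lambda$ played by I in these rounds are exactly the elements of $X\cap\lambda$. Enumerate them as $f=\bra{\alpha_n\mid n<\omega}$, and let $\beta_n$ be the answer to $\alpha_n$. By $(1)$ every $\beta_n$ lies in $X\cap\delta$, and by the odd steps the $\beta_n$ are cofinal in $X\cap\delta$. Therefore
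\[
s(\sup\nolimits_n\alpha_n)=a\qquad\text{and}\qquad\sup\nolimits_n\beta_n=\zeta.
\]
As ${}^\omega\lambda\subseteq M$, player I can play $f$ in the last round. Since $\sigma$ is winning, the completed run is an elementary map. It sends $s$ to $t$, $a$ to $b_i$ and each $\alpha_n$ to $\beta_n$, so Lemma \ref{sup} gives $t(\zeta)=b_i$.
\end{proof}

Any $a\in D$ can be played after $q$, so we may define $j(a)$ as the unique answer that it receives in positions extending $q$. Any finitely many elements of $D$ can be played in a single such position, and hence $p\cup j$ is elementary.
\end{proof}

For suitable $M$ we obtain an exact equivalence.

\begin{theorem}\label{exact}
Let $\lambda$ be an uncountable strong limit cardinal of cofinality $\omega$, let $N$ be transitive, and let $p$ be a partial map from $H_\lambda$ to $N$. Then II wins $\E_{\omega+1}(H_\lambda,N,p)$ if and only if there is an elementary embedding $j:H_\lambda\to N$ extending $p$.
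\end{theorem}

\begin{proof}
Only the forward direction needs proof. Let $\bra{\lambda_n\mid n<\omega}$ be an increasing sequence of infinite cardinals cofinal in $\lambda$. Each $H_{\lambda_n}$ has size less than $\lambda$, so it has a code in $H_\lambda$. Apply Theorem \ref{rigid} repeatedly to get positions $q_0\subseteq q_1\subseteq\cdots$ and associated functions $j_n:H_{\lambda_n}\to N$. Every extension of $q_{n+1}$ extends $q_n$, so $j_n\subseteq j_{n+1}$. Then $j:=\bigcup_nj_n$ is total on $H_\lambda$, and $p\cup j$ is elementary because every $p\cup j_n$ is.
\end{proof}

\subsection*{Large cardinals in $\omega+1$ rounds}

We will use Theorem \ref{rigid} in the following form. Suppose that II wins $\E_{\omega+1}(M,N,p)$, that $P\in M$ is transitive, and that $P\cup\{P\}$ has a code in $M$. Then
\begin{equation}
\text{there is $j:P\cup\{P\}\to N$ such that $p\cup j$ is elementary.}\tag{$*$}
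\end{equation}
In this situation $j(P)$ is transitive and $j\restr P:P\to j(P)$ is an elementary embedding.

\begin{theorem}\label{main}
An uncountable cardinal is measurable, strong, supercompact or extendible in $\omega+1$ rounds if and only if it is measurable, strong, supercompact or extendible, respectively.
\end{theorem}

\begin{proof}
If $\kappa$ has one of the four large cardinal properties, then II wins by applying a witnessing embedding $j$. In the first three cases we take $N=j(H_\theta)$. We turn to the converses.

\emph{Measurable.} Let $\theta=(2^\kappa)^{++}$ and apply $(*)$ with $P=H_{\kappa^+}$. We get an elementary $j:H_{\kappa^+}\to j(H_{\kappa^+})$ with critical point $\kappa$, so $\{A\subseteq\kappa\mid\kappa\in j(A)\}$ is a normal measure on $\kappa$.

\emph{Strong.} Given $\alpha>\kappa$, use Definition \ref{rounds}(ii) with some $\lambda$ above both $|V_\alpha|$ and $(2^\kappa)^+$. Again $(*)$ gives an elementary $j:H_{\kappa^+}\to j(H_{\kappa^+})$ with critical point $\kappa$, and now $j(\kappa)=\kappa'>\alpha$. As $\kappa$ is measurable, $V_\kappa\in H_{\kappa^+}$. The set $j(V_\kappa)$ consists of all elements of $N$ of rank below $\kappa'$, so it includes $V_\alpha$.

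Let $E$ be the $(\kappa,\kappa')$-extender derived from $j$. It measures all subsets of $[\kappa]^{<\omega}$, and we check that it is countably complete. Given $a_n\in[\kappa']^{<\omega}$ and $A_n\in E_{a_n}$ for $n<\omega$, let $T\in H_{\kappa^+}$ be the tree of attempts to build an order-preserving map $\bigcup_na_n\to\kappa$ which sends each $a_n$ into $A_n$. The identity map gives a branch through $j(T)$. By absoluteness of well-foundedness the transitive $\mathrm{ZFC}^-$-model $j(H_{\kappa^+})$ contains a branch through $j(T)$, so $T$ has a branch. Thus the ultrapower of $V$ by $E$ is well-founded. It includes $j(V_\kappa)$, and so it witnesses that $\kappa$ is $\alpha$-strong; see \cite[\S26]{Kan}.

\emph{Supercompact.} Given a cardinal $\nu\geq\kappa$, use Definition \ref{rounds}(iii) with $\lambda>(2^{2^\nu})^+$, and apply $(*)$ with $P=H_{(2^\nu)^+}$. This $P$ contains $\p_\kappa(\nu)$, all its subsets, and all $\nu$-sequences of such subsets. Since $j\in V$ and ${}^\lambda N\subseteq N$, we have $j\restr\nu\in N$. As $\nu<\kappa'$, it follows that $j[\nu]\in j(\p_\kappa(\nu))$. Hence
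\[
\{A\subseteq\p_\kappa(\nu)\mid j[\nu]\in j(A)\}
\]
is a normal fine $\kappa$-complete ultrafilter.

\emph{Extendible.} Given $\alpha>\kappa$, use Definition \ref{rounds}(iv) at a $\beth$-fixed point above $\alpha$, and apply $(*)$ with $P=V_\alpha$. The target of the game is a rank initial segment of $V$ of limit height. So by elementarity $j(V_\alpha)=V_\beta$ for some $\beta$. The embedding $j:V_\alpha\to V_\beta$ has critical point $\kappa$, and $j(\kappa)>\alpha$.
\end{proof}

The same method applies further up.

\begin{corollary}\label{higher}
\leavevmode
\begin{enumerate}
\item For $n\geq1$, a cardinal $\kappa$ is $n$-huge iff there are cardinals $\kappa=\kappa_0<\dots<\kappa_n$, a regular $\theta>(2^{2^{\kappa_n}})^+$ and a transitive $N$ closed under $\kappa_n$-sequences such that II wins $\E_{\omega+1}(H_\theta,N,p)$, where $p=\id\restr\kappa\cup\{(\kappa_i,\kappa_{i+1})\mid i<n\}$.
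\item I3 holds iff II wins $\E_{\omega+1}(V_\lambda,V_\lambda,\kappa,\kappa')$ for some $\beth$-fixed point $\lambda$ of cofinality $\omega$ and some $\kappa<\kappa'<\lambda$.
\item Vop\v enka's principle holds iff every proper class of structures in a common language has distinct members $A,B$ such that II wins $\E_{\omega+1}(A,B,\emptyset)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the forward direction follows by letting II apply an embedding.

For (i), apply $(*)$ with $P=H_{(2^{\kappa_n})^+}$. As above, $\{A\subseteq\p(\kappa_n)\mid j[\kappa_n]\in j(A)\}$ is a normal fine $\kappa$-complete ultrafilter. It concentrates on those $x$ for which $x\cap\kappa_{i+1}$ has order type $\kappa_i$ for all $i<n$. So $\kappa$ is $n$-huge by \cite[24.8]{Kan}.

Clause (ii) is an instance of Theorem \ref{exact}.

For (iii), let $\mathcal C$ be a proper class of $\mathcal L$-structures. For $A\in\mathcal C$ let $\lambda_A$ be the least $\beth$-fixed point of cofinality $\omega$ with $A,\mathcal L\in V_{\lambda_A}$. Let $A^*$ be $(V_{\lambda_A},\in)$, expanded by a constant for $A$ and a constant for each element of the transitive closure of $\{\mathcal L\}$. By assumption there are distinct $A,B\in\mathcal C$ such that II wins $\E_{\omega+1}(A^*,B^*,\emptyset)$. Theorem \ref{exact}, with $p$ matching the constants, gives an elementary $j:V_{\lambda_A}\to V_{\lambda_B}$ which fixes the language pointwise and sends $A$ to $B$. Its restriction embeds $A$ elementarily into $B$.
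\end{proof}

\subsection*{The Kunen inconsistency}

Kunen's theorem fails for virtual embeddings \cite{BGS}. It comes back with the extra round.

\begin{corollary}\label{kunen}
Let $\alpha$ be a $\beth$-fixed point and $\kappa<\kappa'<\alpha$.
\begin{enumerate}
\item If $\kappa<\lambda<\alpha$ and $p\supseteq\id\restr\kappa\cup\{(\kappa,\kappa'),(\lambda,\lambda)\}$, then II does not win $\E_{\omega+1}(V_\alpha,V_\alpha,p)$.
\item If $\cof\alpha>\omega$, then II does not win $\E_{\omega\cdot2+1}(V_\alpha,V_\alpha,\kappa,\kappa')$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) failed, then $(*)$ with $P=V_{\lambda+2}$ would give a nontrivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$, contradicting Kunen's theorem \cite[23.14]{Kan}.

For (ii), suppose that II has a winning strategy. Let I play $\kappa_0:=\kappa$, and in each later finite round let I play II's previous answer. This produces $\kappa_0<\kappa_1<\cdots$, with supremum $\lambda<\alpha$. In round $\omega$ let I play $\bra{\kappa_n\mid n<\omega}$. The answer must be $\bra{\kappa_{n+1}\mid n<\omega}$, which also has supremum $\lambda$. So any elementary extension of the map built so far stays elementary when $(\lambda,\lambda)$ is added. There are $\omega+1$ rounds left, and in these the strategy contradicts (i).
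\end{proof}

\section{The non-strategic case}

In this section we show that the strength in Theorem \ref{main} depends on II actually having a strategy. We first recall the filter game $\G^\theta_\gamma(\kappa)$ from \cite{NW}, for $\kappa=\kappa^{<\kappa}$ uncountable and $\theta>\kappa$ regular.

In rounds $\xi\leq\gamma$, player I plays increasing models $\mathcal M_\xi\prec H_\theta$ of size $\kappa$ with $\kappa+1\subseteq\mathcal M_\xi$, and II plays increasing $\mathcal M_\xi$-measures $U_\xi$ on $\kappa$. At limit rounds both must play unions, and the measure must be \textbf{good}, meaning that its ultrapower is well-founded. For $\xi<\gamma$ the measure $U_\xi$ must be \textbf{normal}, meaning that every $\kappa$-sequence of its members has a stationary diagonal intersection. The last measure must be $\mathcal M_\gamma$-normal and good. Player II wins a run iff they can play in every round, and $\kappa$ is \textbf{$\gamma$-Ramsey} if I does not win this game for any regular $\theta>\kappa$.

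\begin{theorem}\label{lower}
If $\kappa$ is non-strategically measurable, strong, supercompact or extendible in $\omega+1$ rounds, then $\kappa$ is $(\omega{+}1)$-Ramsey.
\end{theorem}

\begin{proof}
Player I does not win the corresponding games with $\omega$ rounds either. These are determined, so II wins them, and $\kappa$ is inaccessible. Fix a regular $\theta>\kappa$. By assumption there are transitive sets $M\supseteq H_\theta$ and $N$, and some $\kappa'>\kappa$, such that I does not win $\E_{\omega+1}(M,N,\kappa,\kappa')$. Suppose that $\tau$ is a winning strategy for I in $\G^\theta_{\omega+1}(\kappa)$. We turn it into a winning strategy in the embedding game.

When $\tau$ plays $\mathcal M_n$, let I play a surjection $f:\kappa\to\mathcal M_n$ in round $n$, and read the answer $g$ as the map $f(\xi)\mapsto g(\xi)$ for $\xi<\kappa$. When $\tau$ plays $\mathcal M_{\omega+1}$, do the same in round $\omega$. Ordinals below $\kappa$ are fixed, so as long as II has not lost, these maps combine into an elementary map $\pi$ with critical point $\kappa$.

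We answer each $\mathcal M_\xi$ by
\[
U_\xi:=\{A\in\p(\kappa)\cap\mathcal M_\xi\mid\kappa\in\pi(A)\}.
\]
These are increasing $\mathcal M_\xi$-normal $\mathcal M_\xi$-measures, and $U_\omega=\bigcup_nU_n$. They are good, since $[h]\mapsto\pi(h)(\kappa)$ embeds the ultrapower into $(N,\in)$.

The only rule left to check is the normality of $U_\xi$ for $\xi\leq\omega$. Suppose that it fails, witnessed by a sequence $\vec A$ from $U_\xi$ and a club $C$ disjoint from $\triangle\vec A$. Then I plays $(\vec A,C)$ in the next round instead; for $\xi=\omega$ this is round $\omega$. An elementary answer $(\vec B,C')$ would satisfy $B_\eta=\pi(A_\eta)$ for $\eta<\kappa$ and $C'\cap\kappa=C$. This gives $\kappa\in\triangle\vec B\cap C'$, which is impossible, so II loses.

Hence any run in which II beats this strategy yields a run of $\G^\theta_{\omega+1}(\kappa)$ in which II beats $\tau$. There is no such run, so I wins the embedding game, a contradiction.
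\end{proof}

For the upper bound we need two known facts.

\begin{theorem}[Holy--Schlicht \cite{HS}; see {\cite[\S2]{NW}}]\label{HS}
If $\mu$ is $\omega_1$-Ramsey then, for arbitrarily large $\theta$, there is an $\mathcal M\prec H_\theta$ of size $\mu$ with $\mu+1\subseteq\mathcal M$ and ${}^\omega\mathcal M\subseteq\mathcal M$ which carries a weakly amenable $\mathcal M$-normal $\mathcal M$-measure on $\mu$.
\end{theorem}

\begin{lemma}[Folklore]\label{iterate}
Let $\mu$ be inaccessible, and let $M_0$ be a transitive set or class model of $\mathrm{ZFC}^-$ which contains $V_\mu$ and is closed under $\omega$-sequences. Let $U$ be a weakly amenable $M_0$-normal $M_0$-measure on $\mu$. Let $M_1,M_2$ be the first two iterates of $M_0$ by $U$, and let $\mu_1,\mu_2$ be the images of $\mu$ in them. Then $M_2$ is transitive and closed under $\omega$-sequences, and
\[
V_{\mu_1}^{M_1}=V_{\mu_1}^{M_2}\prec V_{\mu_2}^{M_2}.
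\]
Moreover, there is an elementary $e:M_1\to M_2$ with critical point $\mu$ such that $e(\mu)=\mu_1$ and $e(\mu_1)=\mu_2$.
\end{lemma}

\begin{proof}
The model $M_2$ is the ultrapower of $M_0$ by the product measure $U^2$; see \cite[\S19]{Kan}. The closure of $M_0$ makes $U^2$ countably complete and passes to the ultrapower. The iteration map $M_1\to M_2$ has critical point $\mu_1$ and preserves the subsets of $\mu_1$, which gives the displayed formula. Finally, let $e([f]_U):=[(x,y)\mapsto f(y)]_{U^2}$.
\end{proof}

\begin{theorem}\label{upper}
Let $\mu$ be $\omega_1$-Ramsey. Then there is a $\kappa<\mu$ which, in $V_\mu$, is non-strategically measurable, strong, supercompact and extendible in $\gamma$ rounds for every countable $\gamma\geq\omega$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{iterate} to the transitive collapse of a model given by Theorem \ref{HS}. Let $P\in V_{\mu_1}^{M_2}$ be transitive with $\mu\in P$, and let $\gamma$ be countable. We claim that, in $M_2$, player I does not win $\E_\gamma(P,e(P),\mu,\mu_1)$.

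Let $\tau\in M_2$ be a strategy for I, and let II answer each move $a$ by $e(a)$. Since $M_2$ is closed under countable sequences, every initial segment of this run lies in $M_2$, so $\tau$ can be applied at each stage. The whole run lies in $M_2$ too. It is won by II, because $e\restr P:P\to e(P)$ is elementary. This proves the claim.

For $\mu<\alpha<\mu_1$, the map $e$ sends $V_\alpha^{M_2}$ to $V_{e(\alpha)}^{M_2}$. For $\theta\in(\mu,\mu_1)$ regular in $M_2$, it sends $H_\theta^{M_2}$ to $H_{e(\theta)}^{M_2}$, where $e(\theta)$ is regular in $M_2$ and $\mu_1<e(\theta)<\mu_2$. So $V_{\mu_2}^{M_2}$ contains witnesses to all instances of the four non-strategic properties of $\mu$ whose parameter $\theta$, $\lambda$ or $\alpha$ is below $\mu_1$. As $V_{\mu_1}^{M_1}\prec V_{\mu_2}^{M_2}$, the cardinal $\mu$ has the four properties in $V_{\mu_1}^{M_1}$. By \L o\'s's theorem, $U$-almost every $\kappa<\mu$ has them in $V_\mu$.
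\end{proof}

\begin{corollary}
If there is an $\omega_1$-Ramsey cardinal, then some game $\E_{\omega+1}(V_\alpha,V_\beta,\kappa,\kappa')$ is undetermined.
\end{corollary}

\begin{proof}
Let $\mu$ be the least $\omega_1$-Ramsey cardinal, so that no cardinal below $\mu$ is measurable. Take $\kappa$ from Theorem \ref{upper} and a $\beth$-fixed point $\alpha\in(\kappa,\mu)$. For suitable $\beta$ and $\kappa'$, player I does not win the game. If II won it, then $(*)$ with $P=H_{\kappa^+}$ would make $\kappa$ measurable.
\end{proof}

\section{The forcing case}

\subsection*{Proper forcing}

Proposition \ref{virtual} allows arbitrary forcing. Requiring the forcing to be proper has the same effect as adding a round.

\begin{theorem}\label{proper}
Let $M,N\in V$ be transitive, and let $D\subseteq M$ have a code in $M$. If $j:M\to N$ is an elementary embedding in a proper forcing extension of $V$, then $j\restr D\in V$.
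\end{theorem}

\begin{proof}
Let $s$ be the code, with domain $\lambda$, and let $\mathbb P$ be the forcing. Take a condition $q$ in the generic filter which forces that $j$ is elementary and decides both $t=j(s)$ and $\delta=\sup j[\lambda]$. We show that $q$ decides $j(a)$ for every $a\in D$.

Let $r_0,r_1\leq q$ force $j(a)=b_0$ and $j(a)=b_1$, respectively. Choose a countable $X\prec H_\chi$ containing $\mathbb P$, the name for $j$ and $r_0,r_1,\lambda,\delta$, such that $s(\sup(X\cap\lambda))=a$. Fix $i<2$, and let $G$ be a generic filter containing an $(X,\mathbb P)$-generic condition below $r_i$. Then $j\in X[G]\prec H_\chi[G]$, and $X[G]$ has the same ordinals as $X$. So $j[X\cap\lambda]$ is a cofinal subset of $X\cap\delta$. Any enumeration of $X\cap\lambda$ in $V$ belongs to $M$, so Lemma \ref{sup} gives $b_i=t(\sup(X\cap\delta))$. Thus $b_0=b_1$.
\end{proof}

The proof of Theorem \ref{main} used the strategy only to obtain $(*)$, so we get the following.

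\begin{corollary}
If the forcing is required to be proper, then virtual measurability, the two forms of remarkability, and virtual extendibility become equivalent to measurability, strongness, supercompactness and extendibility, respectively.\qed
\end{corollary}

\subsection*{Beyond properness}

We give two limits on weakening properness. For the first we use the two-cardinal Namba forcing $\mathrm{Nm}(\omega_2,\lambda)$, where $\lambda\geq\omega_2$. It preserves stationary subsets of $\omega_1$, and it adds an $\omega$-sequence of ground model sets of size at most $\omega_1$ whose union is $\lambda$; see \cite[\S3]{Tsu}.

\begin{proposition}\label{namba}
Let $M$ and $N$ be transitive with ${}^{\omega_1}M\subseteq M$, and let $p\supseteq\id\restr\omega_1$. If II wins $\E_\omega(M,N,p)$, then a forcing which preserves stationary subsets of $\omega_1$ adds an elementary $j:M\to N$ extending $p$.
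\end{proposition}

\begin{proof}
Force with $\mathrm{Nm}(\omega_2,|M|)$. In the extension we have $M=\bigcup_n\ran f_n$, where each $f_n:\omega_1\to M$ belongs to $V$ and hence to $M$. Run II's strategy against $\bra{f_n\mid n<\omega}$, and let $g_n$ be the answers. Since $p$ fixes every $\xi<\omega_1$, the map $j(f_n(\xi)):=g_n(\xi)$ is well-defined, elementary and extends $p$.
\end{proof}

In Definition \ref{rounds} it is enough to consider domains closed under $\omega_1$-sequences. So the four virtual notions do not change if the forcing is required to preserve stationary subsets of $\omega_1$.

The second limit is that Theorem \ref{proper} can fail for forcing which adds no $\omega$-sequences below a prescribed rank.

\begin{theorem}\label{tower}
Suppose that $\delta$ is a Woodin cardinal. Then there are $\kappa<\alpha<\beta<\delta$, with $\kappa$ not measurable and $\alpha$ a $\beth$-fixed point, such that for every $\chi<\delta$ some forcing adds an elementary $j:V_\alpha\to V_\beta$ with critical point $\kappa$, but adds no $\omega$-sequence of elements of $V_\chi$.
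\end{theorem}

\begin{proof}
Let $U$ be a normal measure of Mitchell order $0$ on some $\kappa<\delta$, and apply Lemma \ref{iterate} with $M_0=V$ and $\mu=\kappa$. The model $M_2$ is closed under $\kappa$-sequences, and $\kappa$ is not measurable in it. The iteration map fixes $\delta$, so it suffices to prove the conclusion in $M_2$. From now on, rank initial segments are those of $M_2$. Let $\alpha\in(\kappa,\mu_1)$ be a $\beth$-fixed point of $M_2$, and let $\beta:=e(\alpha)$. We may assume that $\chi>\beta$ and that $\chi$ has uncountable cofinality.

In $M_2$, let $S$ be the set of all $Z\subseteq V_\chi$ with $\kappa\in Z$ and ${}^\omega Z\subseteq Z$ for which there is an elementary map $h$ from $V_\alpha$ to $V_\beta$ such that
\begin{itemize}
\item $h$ has domain $Z\cap V_\alpha$ and takes its values in $Z$;
\item $h$ fixes $Z\cap\kappa$ pointwise and moves $\kappa$.
\end{itemize}
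This set is stationary in $M_2$. Indeed, given a function $F:[V_\chi]^{<\omega}\to V_\chi$ in $M_2$, we can find in $V$ a set $Z\subseteq V_\chi$ of size $2^\omega$ which contains $\kappa$ and is closed under $F$, under $e\restr V_\alpha$ and under $\omega$-sequences. Both $Z$ and $e\restr(Z\cap V_\alpha)$ belong to $M_2$, so $Z\in S$.

Force over $M_2$ with the full stationary tower $\mathbb P_{<\delta}$ below $S$. By Woodin's theorem \cite[Chapter 2]{Lar}, the extension has an elementary $k:M_2\to W$ such that $W$ is transitive and closed under ${<}\delta$-sequences, and $k[V_\chi]\in k(S)$. If $h$ witnesses this membership, then $k^{-1}\circ h\circ k$ is an elementary embedding of $V_\alpha$ into $V_\beta$ with critical point $\kappa$.

Finally, let $x:\omega\to V_\chi$ lie in the extension. Then $k\circ x\in W$. Since $k[V_\chi]$ is closed under $\omega$-sequences in $W$, we have $k\circ x=k(y)$ for some $y\in V_\chi$. Hence $x=y\in M_2$.
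\end{proof}

\section{Questions and answers}

Foreman, Magidor and Zeman \cite{FMZ} asked for games that relate to supercompactness and to extenders as the filter games relate to measurability. Theorem \ref{main} and Corollary \ref{higher} give one answer, in which the games are countable and capture the large cardinals exactly. The fixed target is essential, since a strategic $(\omega{+}1)$-Ramsey cardinal need not be measurable. Our results therefore do not determine the consistency strength of the countable $\p_\kappa(\lambda)$-games of \cite{BG}, which have no target.

\begin{question}
Suppose that II wins $\E_{\omega+1}(H_{\kappa^+},N,\kappa,\kappa')$ for a transitive $N$. Must $\kappa$ be measurable? Our proof needs a domain large enough to contain a code for $H_{\kappa^+}$.
\end{question}

\begin{question}
Does Theorem \ref{proper} hold for all forcings that add no $\omega$-sequences of ordinals? In Theorem \ref{tower} the forcing depends on $\chi$.
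\end{question}

\begin{question}
Can II win $\E_{\omega+1}(V_\theta,V_\theta,\kappa,\kappa')$ for an inaccessible $\theta$? By Corollary \ref{kunen}, II cannot win with $\omega\cdot2+1$ rounds.
\end{question}

\section{Diagram}

The first and last columns below are equivalences. The middle column records the consistency bounds given by Theorems \ref{lower} and \ref{upper}.

\begin{center}\small
\begin{tabular}{l|l|c|l}
&II wins,&I does not win,&II wins,\\
Definition \ref{rounds}&$\omega$ rounds&$\omega+1$ rounds&$\omega+1$ rounds\\\hline
(i)&virtually measurable&all four lie between&measurable\\
(ii)&remarkable&$(\omega{+}1)$-Ramsey&strong\\
(iii)&remarkable&and&supercompact\\
(iv)&virtually extendible&$\omega_1$-Ramsey&extendible
\end{tabular}
\end{center}

\begin{thebibliography}{FMZ}\small
\bibitem[BGS]{BGS} J.~Bagaria, V.~Gitman and R.~Schindler, Generic Vop\v enka's Principle, remarkable cardinals, and the weak Proper Forcing Axiom, \emph{Arch. Math. Logic} 56 (2017).
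\bibitem[BG]{BG} T.~Benhamou and V.~Gitman, Cardinals of the $P_\kappa(\lambda)$-filter games, arXiv:2504.00119.
\bibitem[DGN]{DGN} S.~Dimopoulos, V.~Gitman and D.~S.~Nielsen, The virtual large cardinal hierarchy, arXiv:2109.06079.
\bibitem[FMZ]{FMZ} M.~Foreman, M.~Magidor and M.~Zeman, Games with filters, arXiv:2009.04074.
\bibitem[GS]{GS} V.~Gitman and R.~Schindler, Virtual large cardinals, \emph{Ann. Pure Appl. Logic} 169 (2018).
\bibitem[Gol]{Gol} G.~Goldberg, The uniqueness of elementary embeddings, arXiv:2103.13961.
\bibitem[HKP]{HKP} J.~D.~Hamkins, G.~Kirmayer and N.~L.~Perlmutter, Generalizations of the Kunen inconsistency, \emph{Ann. Pure Appl. Logic} 163 (2012).
\bibitem[HS]{HS} P.~Holy and P.~Schlicht, A hierarchy of Ramsey-like cardinals, \emph{Fund. Math.} 242 (2018).
\bibitem[Kan]{Kan} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.
\bibitem[Lar]{Lar} P.~B.~Larson, \emph{The Stationary Tower}, American Mathematical Society, 2004.
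\bibitem[MSV]{MSV} A.~H.~Mekler, S.~Shelah and J.~V\"a\"an\"anen, The Ehrenfeucht--Fra\"iss\'e-game of length $\omega_1$, \emph{Trans. Amer. Math. Soc.} 339 (1993).
\bibitem[NW]{NW} D.~S.~Nielsen and P.~Welch, Games and Ramsey-like cardinals, \emph{J. Symb. Log.} 84 (2019); arXiv:1804.10383.
\bibitem[Sch]{Sch} R.~Schindler, Proper forcing and remarkable cardinals, \emph{Bull. Symb. Log.} 6 (2000).
\bibitem[Sol]{Sol} R.~M.~Solovay, Strongly compact cardinals and the GCH, in \emph{Proceedings of the Tarski Symposium}, American Mathematical Society, 1974.
\bibitem[Tsu]{Tsu} K.~Tsukuura, On semiproperness of Namba forcings and ideals in Prikry extensions, arXiv:2311.11498.
\end{thebibliography}

\end{document}
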